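\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\FAIL}{\texttt{FAIL}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\arccot}{arccot}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Perfect $L_p$ Sampling from a Geometric Number of Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jayaram and Woodruff that perfect $L_p$ samplers exist in polylogarithmic space for $p\in(0,2]$. Such a sampler sees a vector $f\in\Z^n$ through a stream of insertions and deletions. Unless it fails, which it may do with probability $\delta$, it returns $i$ with probability $|f_i|^p/\|f\|_p^p\pm n^{-c}$. The original construction makes polynomially many copies of each coordinate, and its faster successors simulate these copies by numerical Fourier inversion.

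We show that a geometric number of copies, one on average, is enough. By memorylessness, the noise that competes with a copy of $f_i$ has the same distribution for every $i$, and the sampling probability is then a one-line integral. Two applications of Nisan's generator derandomize the algorithm. The space is $O(\log^2 n\log\delta^{-1})$ bits for $p<2$ and $O(\log^3 n\log\delta^{-1})$ bits for $p=2$, and the worst-case update and query times are polylogarithmic. For $p<2$ this also removes the $(\log\log n)^2$ factor from the original bound.
\end{abstract}

\tableofcontents

\section{Introduction}

A turnstile stream describes a vector $f\in\Z^n$ by a sequence of positive and negative changes to its coordinates, and a streaming algorithm must answer questions about $f$ in far less space than is needed to store it. One basic task is to draw an index $i$ with probability proportional to $|f_i|^p$. Monemizadeh and Woodruff \cite{MW10} introduced samplers for this task, and they have since served as subroutines for moment estimation, heavy hitters and duplicate detection \cite{MW10,AKO11,JST11}.

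\begin{definition}\label{def:sampler}
Fix constants $p>0$ and $c\ge1$. An \emph{$L_p$ sampler} with relative error $\nu$ and failure probability $\delta$ is an algorithm that, for every stream with final vector $f\neq0$, outputs \FAIL{} with probability at most $\delta$ and otherwise outputs an index, so that for all $i\in\{1,\dots,n\}$,
\[
\Pr[\text{output } i\mid\neg\FAIL]=(1\pm\nu)\frac{|f_i|^p}{\|f\|_p^p}\pm n^{-c}.
\]
The sampler is \emph{perfect} if $\nu=0$.
\end{definition}

The samplers of \cite{MW10,AKO11,JST11} use space polynomial in $1/\nu$. Jayaram and Woodruff \cite{JW18} removed this dependence and so obtained the first perfect samplers for $p\in(0,2]$. Their update time is $\nu^{-1}\poly(\log n)$, and it is polynomial in $n$ for a perfect sampler. Swartworth, Woodruff and Zhou \cite{SWZ25} reduced it to $\poly(\log n)$ for $p<2$. Woodruff and Zhou \cite{WZ26} recently obtained the same time, in expectation, for $p=2$. Figure~\ref{fig:results} lists these results.

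\begin{figure}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Space (bits) & $p$ range & Update time & Citation\\ \hline
$O(\log^2 n\,(\log\log n)^2)$ & $(0,2)$ & $\poly(n)$ & \cite{JW18}\\ \hline
$O(\log^3 n)$ & $2$ & $\poly(n)$ & \cite{JW18}\\ \hline
$\log^2 n\cdot\poly(\log\log n)$ & $(0,2)$ & $\poly(\log n)$ & \cite{SWZ25}\\ \hline
$\log^3 n\cdot\poly(\log\log n)$ & $2$ & expected $\poly(\log n)$ & \cite{WZ26}\\ \hline
$O(\log^2 n)$ & $(0,2)$ & $\poly(\log n)$ & Theorem~\ref{thm:main}\\ \hline
$O(\log^3 n)$ & $2$ & $\poly(\log n)$ & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{Perfect $L_p$ samplers for turnstile streams, with constant $\delta$ and no random oracle.}
\label{fig:results}
\end{figure}

\subsection{Our Contributions}

We reprove the main theorem of \cite{JW18} (Theorems 2 and 3 in the arXiv version), including its derandomization and its time bounds. One algorithm covers all $p\in(0,2]$. Besides elementary probability, the proof uses two classical results: Nisan's generator and, only to speed up queries, an efficiently decodable error-correcting code. It needs no order statistics, no limit laws or characteristic functions, and no generator for halfspaces.

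The statement we obtain, Theorem~\ref{thm:main}, is somewhat stronger than the original. The sampler is perfect and has polylogarithmic update time, so it also gives the main theorems of \cite{SWZ25,WZ26}. For $p<2$ it uses $O(\log^2n\log(1/\delta))$ bits without a random oracle. This matches the lower bounds of \cite{JST11,KNP17} and removes the $(\log\log n)^2$ overhead left open in \cite{JW18}. We do not revisit the other results of that paper, which concern estimating the sampled frequency and derandomizing general linear sketches.

\subsection{Our Techniques}

\paragraph{Prior Algorithms.}
Precision sampling \cite{AKO11,JST11} multiplies $f_i$ by $u_i^{-1/p}$, with $u_i$ uniform on $(0,1)$. The scaled coordinate exceeds a large threshold with probability proportional to $|f_i|^p$, and a sketch then tries to detect it among the other coordinates, which act as noise. The difficulty is that this noise depends on $i$. If $f_1$ is huge, for example, then it disturbs the detection of every index except $1$.

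Jayaram and Woodruff \cite{JW18} weaken the dependence by making polynomially many copies of each coordinate, so that removing one copy hardly matters. They scale the copies using exponential variables, prove concentration for the order statistics, and randomize the test to absorb the remaining dependence. The algorithms of \cite{SWZ25,WZ26} generate only the largest copies. They use a dense Gaussian sketch, in which the other copies can be merged into one coordinate of the same Euclidean norm, and they sample that norm by inverting a characteristic function. We keep the uniform scalings of \cite{AKO11,JST11}, the idea of copies from \cite{JW18}, and the Gaussian sketch and merging step from \cite{SWZ25}.

\paragraph{Our Algorithm.}
We give coordinate $i$ a geometric number $K_i$ of scaled copies, and allow only the first to be output. Given that a first copy exists, the number of further copies is again distributed as $K_i$. So the noise around that copy is distributed like the \emph{whole} scaled vector, whatever $i$ is. This is an elementary analogue of the Mecke equation for Poisson processes \cite[Chapter 4]{LP17}. We also include one unscaled copy of $f$ in the noise. A copy of $f_i$ can then stand out only at values above $|f_i|$, where its density is exactly $|f_i|^p$ times a fixed function. No estimate of any norm is needed.

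\paragraph{The Statistical Test.}
To test whether $z_i$ dominates the scaled vector $z$, we take $O(\log n)$ Gaussian projections $\langle g,z\rangle$ and compare their signs with those of $g_i$. This is the random hyperplane test of \cite{GW95,Cha02}. Its acceptance probability depends only on the ratio of $|z_i|$ to the Euclidean norm of the other coordinates. To find the index to test without trying all of them, we embed an error-correcting code in the sketch, as is done in sparse recovery \cite{GLPS12}.

\paragraph{Derandomization.}
Nisan's generator was first applied to sketches by Indyk \cite{Ind06}. As observed in \cite{JW18}, once the scalings are fixed, a test of this kind can be evaluated one row at a time in $O(\log n)$ space, so an $O(\log^2n)$-bit seed suffices for the sketch. The scalings are shared by all rows, and for them \cite{JW18} turns to the generator of \cite{GKM18}, which costs the factor $(\log\log n)^2$. We instead average over the Gaussians first. What remains is a function of just two numbers, $z_i^2$ and $\|z\|_2^2$. These can be computed in $O(\log n)$ space, so Nisan's generator applies again.

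\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $x=y\pm\eps$ for $|x-y|\le\eps$. The notation $\tilde O(1)$ means $\poly(\log n)$, and $\sign(0)=1$. For a nonzero vector $v$, let $v_{-i}$ be $v$ with coordinate $i$ replaced by $0$, and let
\[
s_i(v)=\frac{|v_i|}{\|v_{-i}\|_2}\in[0,\infty].
\]

The vector $f$ starts at $0$ and receives $\poly(n)$ updates $f_i\leftarrow f_i+\Delta$, where $\Delta$ is an integer with $|\Delta|\le\poly(n)$. Its final value is nonzero. Space is counted in bits and time in operations on $O(\log n)$-bit words. Throughout, $p\in(0,2]$ and $c\ge1$ are constants on which the $O(\cdot)$ notation may depend. We assume that $n$ exceeds a large constant, since otherwise $f$ can be stored. All errors are measured in units of
\[
\eta=n^{-c-2}.
\]

\begin{fact}[Hoeffding's inequality \cite{Hoe63}]\label{fact:hoeffding}
If $X$ is a sum of $d$ independent $\{0,1\}$-valued variables and $t>0$, then each of the events $X\ge\E X+td$ and $X\le\E X-td$ has probability at most $e^{-2t^2d}$.
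\end{fact}

\begin{fact}[Spielman \cite{Spi96}]\label{fact:code}
There is an absolute constant $\gamma\in(0,1/2)$ such that, for every $k$, there is an explicit code $\{0,1\}^k\to\{-1,1\}^d$ with $k\le d=O(k)$ that can be encoded, and decoded from any $\gamma d$ or fewer errors, in $O(k)$ time and $O(k)$ words of space.
\end{fact}

We fix such a code with $k=\lceil32\gamma^{-2}\ln(2/\eta)\rceil$, so that $d=O(\log n)$ and $2e^{-\gamma^2d/32}\le\eta$. Since $2^k>2n$, each $j\in[2n]$ has its own codeword $C(j)=(C_1(j),\dots,C_d(j))$.

\subsection{The Sign Sketch}\label{sec:sketch}

Let $g_{r,j}$, for $r\in[d]$ and $j\in[2n]$, be independent standard Gaussians. The \emph{sign sketch} of $v\in\R^{2n}$ consists of the $2d$ counters
\[
A_r=\sum_j g_{r,j}v_j,\qquad B_r=\sum_j C_r(j)\,g_{r,j}v_j\qquad(r\in[d]).
\]
It \emph{reports} $i$ if both of the following conditions hold.
\begin{itemize}
\item \textbf{Match:} $\sign(A_r)\sign(B_r)\neq C_r(i)$ for at most $\gamma d$ rows $r$.
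\item \textbf{Test:} $\min\{X_i,d-X_i\}\le\gamma d/8$, where $X_i$ counts the rows with $\sign(A_r)\ne\sign(g_{r,i})$.
\end{itemize}
At most one index can match, and it is found by decoding the word $(\sign(A_r)\sign(B_r))_{r\in[d]}$. To describe the probability of a report, define for $s\in[0,\infty]$
\[
q(s)=\frac{\arccot s}{\pi}\in[0,\tfrac12],\qquad
\psi(s)=\Pr\big[\min\{X,d-X\}\le\gamma d/8\big]\quad\text{where }X\sim\mathrm{Bin}(d,q(s)).
\]

\begin{lemma}\label{lem:sketch}
For every nonzero $v\in\R^{2n}$ and every $i$, the sign sketch of $v$ reports $i$ with probability $\psi(s_i(v))\pm\eta$. Moreover, $\psi(s)\le\eta$ for $s\le1$, and $\psi(s)\ge1/2$ for $s\ge16/\gamma$.
\end{lemma}

\begin{proof}
We begin with $\psi$. If $q(s)\ge\gamma/4$, then $X$ and $d-X$ both have mean at least $\gamma d/4$, so Fact~\ref{fact:hoeffding} gives $\psi(s)\le2e^{-\gamma^2d/32}\le\eta$. This covers $s\le1$, where $q(s)\ge1/4$. If $s\ge16/\gamma$, then $q(s)\le1/s\le\gamma/16$, and Markov's inequality gives $\psi(s)\ge1/2$.

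Now let $q=q(s_i(v))$ and $\sigma=\sign(v_i)$. We can write $\sigma A_r=|v_i|g_{r,i}+\|v_{-i}\|_2h$, where $h$ is a standard Gaussian independent of $g_{r,i}$. The direction of $(g_{r,i},h)$ is uniform, and the angle between $(|v_i|,\|v_{-i}\|_2)$ and $(1,0)$ is $\pi q$. Hence $\sigma A_r$ and $g_{r,i}$ have different signs with probability $q$. The rows are independent, so $X_i$ or $d-X_i$ has law $\mathrm{Bin}(d,q)$, and $i$ passes the test with probability exactly $\psi(s_i(v))$.

It remains to show that $i$ passes the test without matching with probability at most $\eta$. If $q\ge\gamma/4$, this follows from the first paragraph. So let $q<\gamma/4$. By the same angle argument, $\sigma C_r(i)B_r$ and $g_{r,i}$ have different signs with probability $q$. Thus each row has $\sign(A_r)\sign(B_r)\ne C_r(i)$ with probability at most $2q<\gamma/2$. By Fact~\ref{fact:hoeffding}, $i$ fails to match with probability at most $e^{-\gamma^2d/2}\le\eta$.
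\end{proof}

\section{Geometric Duplication}\label{sec:weights}

For each $i\in[n]$, let $K_i$ be a geometric variable with $\Pr[K_i\ge k]=2^{-k}$ for $k=0,1,2,\dots$, so that $\E K_i=1$. For $k\ge1$, let $w_{i,k}=u_{i,k}^{-1/p}$ with $u_{i,k}$ uniform on $(0,1)$. All these variables are independent, and $\Pr[w_{i,k}>t]=t^{-p}$ for $t\ge1$. We set the first of the $K_i$ weights apart, and merge the others together with one extra weight equal to $1$:
\begin{equation}\label{eq:weights}
(a_i,b_i)=
\begin{cases}
(0,\,1)&\text{if }K_i=0,\\[2pt]
\Big(w_{i,1},\ \big(1+\sum_{k=2}^{K_i}w_{i,k}^2\big)^{1/2}\Big)&\text{if }K_i\ge1.
\end{cases}
\end{equation}
The scaled vector is
\[
z=(f_1a_1,\dots,f_na_n,\ f_1b_1,\dots,f_nb_n)\in\R^{2n}.
\]
The next lemma is the reason for this choice.

\begin{lemma}\label{lem:memoryless}
Let $i\in[n]$. Conditioned on $K_i\ge1$, the norm $\|z_{-i}\|_2$ is independent of $a_i$, and its law is the unconditional law of $\|z\|_2$.
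\end{lemma}

\begin{proof}
Let $S=\sum_{j\ne i}f_j^2(a_j^2+b_j^2)$, which is independent of $K_i$ and the $w_{i,k}$. Then
\[
\|z\|_2^2=S+f_i^2\Big(1+\sum_{k=1}^{K_i}w_{i,k}^2\Big),\qquad
\|z_{-i}\|_2^2=S+f_i^2\Big(1+\sum_{k=2}^{K_i}w_{i,k}^2\Big).
\]
Given $K_i\ge1$, the last sum does not involve $a_i=w_{i,1}$, and its number of terms $K_i-1$ has the unconditional law of $K_i$.
\end{proof}

\section{The Sampling Algorithm}\label{sec:main}

The sampler is shown in Figure~\ref{fig:sampler}. We first analyze it with exact real numbers and fully independent randomness. Section~\ref{sec:complexity} removes both assumptions.

\begin{figure}[ht]
\fbox{\parbox{0.97\textwidth}{\texttt{Geometric Sampler}
\begin{enumerate}
\item Draw $(a_i,b_i)$ for each $i\in[n]$ as in \eqref{eq:weights}.
\item Maintain an independent sign sketch of $z$. An update $(i,\Delta)$ to $f$ adds $\Delta a_i$ to $z_i$ and $\Delta b_i$ to $z_{n+i}$.
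\item If the sketch reports an index $i\le n$, output $i$. Otherwise output \FAIL.
\end{enumerate}}}
\caption{One instance of the sampler.}\label{fig:sampler}
\end{figure}

By Lemma~\ref{lem:sketch}, the sampler outputs $i$ with probability $\E[\psi(s_i(z))]\pm\eta$. We now show that this is proportional to $|f_i|^p$. The constant of proportionality, which does not depend on $i$, is
\[
\lambda=\frac12\,\E\big[\|z\|_2^{-p}\big]\int_1^\infty\psi(s)\,ps^{-p-1}\,ds.
\]

\begin{lemma}\label{lem:exact}
For every $i\in[n]$, we have $\E[\psi(s_i(z))]=\lambda|f_i|^p\pm\eta$.
\end{lemma}

\begin{proof}
The event $s_i(z)\le1$ contributes at most $\eta$, by Lemma~\ref{lem:sketch}. It occurs whenever $f_i=0$ or $K_i=0$. So assume $f_i\neq0$, and condition on $K_i\ge1$ and on $R=\|z_{-i}\|_2$. Since $a_i$ is independent of $R$, the ratio $s_i(z)=|f_i|a_i/R$ has density $(|f_i|/R)^p\,ps^{-p-1}$ on $[|f_i|/R,\infty)$. This interval contains $[1,\infty)$, because $R\ge|f_i|b_i\ge|f_i|$. Therefore
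\[
\E\big[\psi(s_i(z))\,\mathbf 1_{s_i(z)>1}\big]
=\Pr[K_i\ge1]\cdot|f_i|^p\cdot\E\big[R^{-p}\mid K_i\ge1\big]\int_1^\infty\psi(s)\,ps^{-p-1}\,ds,
\]
which equals $\lambda|f_i|^p$ by Lemma~\ref{lem:memoryless}.
\end{proof}

Next we bound the probability of producing any output. This is the only step in which $p=2$ differs from $p<2$.

\begin{lemma}\label{lem:success}
Let $\Lambda=\lambda\|f\|_p^p$. Then $\Lambda=\Omega(1)$ if $p<2$, and $\Lambda=\Omega(1/\log n)$ if $p=2$.
\end{lemma}

\begin{proof}
Scaling $f$ does not change $\Lambda$, so assume $\|f\|_p=1$. Then $\|f\|_2\le1$. For $T\ge1$, let
\[
Y=\sum_{j=1}^n\sum_{k=1}^{K_j}\min\{f_j^2w_{j,k}^2,\,T\}.
\]
Since $\E K_j=1$ and $\Pr[f_j^2w_{j,k}^2>t]=\min\{1,|f_j|^pt^{-p/2}\}$, we have
\[
\E Y=\sum_{j=1}^n\int_0^T\min\{1,|f_j|^pt^{-p/2}\}\,dt\le\int_0^T\min\{n,t^{-p/2}\}\,dt.
\]
The last integral is at most $\frac{2}{2-p}T^{1-p/2}$ if $p<2$, and equals $1+\ln(nT)$ if $p=2$. Take $T=(\frac{4}{2-p})^{2/p}$ in the first case and $T=8\ln n$ in the second. Then $\E Y\le T/2$, so $Y<T$ with probability at least $1/2$. When $Y<T$, no term of $Y$ was truncated, and so $\|z\|_2^2=\|f\|_2^2+Y\le1+T$. Hence $\E[\|z\|_2^{-p}]\ge\frac12(1+T)^{-p/2}$. By Lemma~\ref{lem:sketch}, the integral in the definition of $\lambda$ is at least $\frac12(\gamma/16)^p$. Thus $\Lambda\ge\frac18(\gamma/16)^p(1+T)^{-p/2}$.
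\end{proof}

These two lemmas, with the implementation in Section~\ref{sec:complexity}, give the main theorem.

\begin{theorem}\label{thm:main}
Let $p\in(0,2]$ and $c\ge1$ be constants, and let $0<\delta\le1/2$. There is a one-pass turnstile algorithm that outputs \FAIL{} with probability at most $\delta$ and satisfies
\[
\Pr[\text{output } i\mid\neg\FAIL]=\frac{|f_i|^p}{\|f\|_p^p}\pm n^{-c}\qquad\text{for all }i\in[n].
\]
Its space, including all random bits, is $O(\log^2n\log(1/\delta))$ bits for $p<2$ and $O(\log^3n\log(1/\delta))$ bits for $p=2$. In particular, it is $O(\log^3n)$ bits when $p<2$ and $\delta=1/\poly(n)$. The worst-case update and query times are $\tilde O(1)$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:derandom} below implements one instance in $O(\log^2n)$ bits and $\tilde O(1)$ time. By that theorem and Lemma~\ref{lem:exact}, the instance outputs $i$ with probability $P_i=\Lambda\pi_i\pm6\eta$, where $\pi_i=|f_i|^p/\|f\|_p^p$. It therefore succeeds with probability $P=\Lambda\pm6n\eta$. Lemma~\ref{lem:success} gives $P\ge\Lambda/2$ and
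\[
\Big|\frac{P_i}{P}-\pi_i\Big|\le\frac{6\eta+6n\eta}{P}=O(n\eta\log n)\le\frac{n^{-c}}2.
\]
Run $O(\log(1/\delta))$ independent instances if $p<2$, or $O(\log n\log(1/\delta))$ if $p=2$, and return the output of the first that succeeds. By Lemma~\ref{lem:success}, all of them fail with probability at most $\delta$. Conditioned on success, the output is $i$ with probability exactly $P_i/P$.

If $\delta\ge n^{-c}/2$, there are $\tilde O(1)$ instances and we are done. For smaller $\delta$, run the algorithm with failure probability $n^{-c}/2$ and output the index $1$ in place of \FAIL. This adds at most $n^{-c}/2$ to the error.
\end{proof}

\section{Time and Space Complexity}\label{sec:complexity}

We first round all random variables to $O(\log n)$ bits, and then generate them from two short seeds.

\subsection{Rounding the Random Variables}

Let $L=\lceil\log_2(n^2/\eta)\rceil$ and $\eps=2^{-L}\le\eta/n^2$. Call a number \emph{short} if it is an integer multiple of $\eps$ of magnitude at most $\poly(n)$. A \emph{block} is a string of $O(\log n)$ bits, with a sufficiently large constant.

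A weight and a Gaussian can be written as $w=u^{-1/p}$ and $g=\sqrt{2\ln(1/u)}\cos(2\pi u')$, where $u,u'$ are independent and uniform on $(0,1)$; the latter is the Box--Muller formula. For $u\in[\eps,1-\eps]$, both functions and their first derivatives are bounded by $\poly(n)$. So a block holding the leading bits of $u$ and $u'$ determines the value to within $\eps/4$. Given a block, we clamp $u$ to $[\eps,1-\eps]$, evaluate the formula to within $\eps/4$ by the usual power series, and round to the nearest multiple of $\eps$. This takes $\tilde O(1)$ time and $O(\log^2n)$ bits. The result, $\tilde w\ge1$ or $\tilde g$, is always short. With probability at least $1-2\eps$ it is within $\eps$ of $w$ or $g$.

Each $\tilde g_{r,j}$ is made from one block. Each $i\in[n]$ also owns $L+1$ blocks. The first gives $\tilde K_i=\min\{K_i,L\}$, as the length of the initial run of ones in its first $L$ bits. The others give $\tilde w_{i,1},\dots,\tilde w_{i,L}$. We form $(\tilde a_i,\tilde b_i)$ from these by \eqref{eq:weights}, rounding the square root up to a multiple of $\eps$, and let $\zeta$ be the resulting version of $z$. For every value of the blocks, $\zeta$ is nonzero and has short entries.

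\begin{proposition}\label{prop:round}
Suppose the blocks are independent and uniform, and let $i\in[n]$.
\begin{enumerate}
\item[(a)] For every nonzero $v$, replacing the $g_{r,j}$ by the $\tilde g_{r,j}$ changes the probability that the sign sketch of $v$ reports $i$ by at most $\eta$.
\item[(b)] $\E[\psi(s_i(\zeta))]=\E[\psi(s_i(z))]\pm\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The report depends only on the signs of the Gaussians and of the counters. Except with probability $4nd\eps$, every $g_{r,j}$ moves by at most $\eps$, and then every counter moves by at most $\eps\sqrt{2n}\|v\|_2$. Each exact counter has law $\mathcal N(0,\|v\|_2^2)$, and a standard Gaussian lies in $[-t,t]$ with probability at most $t$. So some sign changes with probability at most $4nd\eps+2nd\eps+2d\eps\sqrt{2n}\le\eta$.

(b) Except with probability $O(nL\eps)$, we have $\tilde K_j=K_j$ and $\tilde w_{j,k}=w_{j,k}\pm\eps$ for all $j\le n$ and $k\le L$. Since $w_{j,k},b_j\ge1$, this gives $\zeta=(1\pm2\eps)z$ entrywise, and so $s_i(\zeta)=(1\pm O(\eps))s_i(z)$. As $|s\,q'(s)|\le1$, the two values of $q$ differ by $O(\eps)$. Coupling the $d$ trials of the binomials, the two values of $\psi$ differ by $O(d\eps)$. The total error is $O(nL\eps+d\eps)\le\eta$.
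\end{proof}

\subsection{Derandomizing the Algorithm}

A \emph{branching program} starts in a fixed state and reads a sequence of blocks once, in order. Its next state is an arbitrary function of its current state, its position and the block just read.

\begin{fact}[Nisan \cite{Nis92}]\label{fact:nisan}
Fix polynomial bounds in $n$ on the number of blocks, the number of states and $1/\eta$. There is a generator with a seed of $O(\log^2n)$ bits such that, for every branching program within these bounds, the laws of the final state on generated blocks and on uniform blocks are within total variation distance $\eta$. Any one block can be computed from the seed in $\tilde O(1)$ time and $O(\log^2n)$ bits.
\end{fact}

In particular, the generator changes the expectation of any $[0,1]$-valued function of the final state by at most $\eta$. We use two independent seeds: $x$ generates the blocks of the weights, and $y$ generates the blocks of the Gaussians, row after row.

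\begin{theorem}\label{thm:derandom}
With rounded variables generated from $x$ and $y$, \texttt{Geometric Sampler} uses $O(\log^2n)$ bits, has update and query time $\tilde O(1)$, and outputs each $i\in[n]$ with probability $\E[\psi(s_i(z))]\pm5\eta$, where $z$ is the exact vector of Section~\ref{sec:weights}.
\end{theorem}

\begin{proof}
The algorithm stores the two seeds and the $2d$ counters. Each counter is a multiple of $\eps^2$ of magnitude $\poly(n)$, so it is kept exactly in $O(\log n)$ bits. An update computes $L+1$ weight blocks, $2d$ Gaussians and two codewords. A query decodes one word and then checks the two conditions for the decoded index, which needs one codeword and $d$ Gaussians. This proves the space and time bounds.

At the end of the stream the counters hold the sketch of $\zeta$, whatever the order of the updates. Fix $f$ and $i$. The two programs below are used only in the analysis, so they may depend on both.

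First fix $x$, and hence $\zeta$. Consider the program that reads the Gaussian blocks row by row. It keeps the partial sums of $A_r$ and $B_r$ and the sign of $\tilde g_{r,i}$ for the current row only. It also keeps the two row counts that appear in \textbf{Match} and \textbf{Test}. It has $\poly(n)$ states, and its final state determines whether $i$ is reported. Fact~\ref{fact:nisan}, Proposition~\ref{prop:round}(a) and Lemma~\ref{lem:sketch} give
\begin{equation}\label{eq:first}
\Pr_y[\text{output } i]=\psi(s_i(\zeta))\pm3\eta\qquad\text{for every }x.
\end{equation}

Next consider the program that reads the weight blocks of $j=1,\dots,n$ in turn. For the current $j$ it keeps $\tilde K_j$, $\tilde a_j$ and the partial sum under the square root in \eqref{eq:weights}. It also keeps $\zeta_i^2$, once this is known, and a running total for $\|\zeta\|_2^2$. All these numbers are multiples of $\eps^2$ of magnitude $\poly(n)$, so there are $\poly(n)$ states. The final state determines $\psi(s_i(\zeta))\in[0,1]$. Fact~\ref{fact:nisan} and Proposition~\ref{prop:round}(b) give
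\[
\E_x[\psi(s_i(\zeta))]=\E[\psi(s_i(z))]\pm2\eta.
\]
Averaging \eqref{eq:first} over $x$ completes the proof.
\end{proof}

\section{Conclusion}

Polynomial duplication makes the noise around a sampled coordinate nearly independent of its index. Geometric duplication makes it exactly independent, and it only doubles the dimension. Since the sign sketch sees the noise only through its norm, the derandomization needs nothing beyond Nisan's generator. We have not optimized the exponent in the polylogarithmic update time, and it would be interesting to know how small it can be at the same space.

\end{document}
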